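\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\klk}{,\ldots,}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}

\begin{document}
\title{Polynomial equation solving in time linear\\ in the geometric degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\delta$ be the geometric degree of a polynomial system given by an arithmetic circuit. The Kronecker algorithm solves the system in time quadratic in $\delta$. We design a probabilistic algorithm which approximates all solutions of norm and condition number at most $2^b$, with bit complexity \emph{linear} in $\delta$ and polynomial in $b$ and in the syntactic parameters. The bound holds on every input, however badly the intermediate varieties are conditioned.

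For arbitrary systems, possibly overdetermined or singular, we obtain the same bound with no condition number, if accuracy is measured by the residual. We give applications to degeneracy loci, to real root finding by polar varieties, and to the exact inversion of birational endomorphisms.
\end{abstract}

\section{Introduction}

Let $F_1\klk F_n$ be integer polynomials in $n$ variables, of degree at most $d$ and coefficient size at most $\tau$, given by an arithmetic circuit of size $L$. Suppose that the equations are imposed one after the other, and let $\delta$ be the largest degree of the varieties which arise. This number may be much smaller than the B\'ezout number $d^n$. In general it is still the dominant parameter, so the exponent of $\delta$ determines the efficiency of a solver.

The Kronecker algorithm of Giusti, Lecerf and Salvy \cite{GLS} has exponent two. Bank, Giusti, Heintz, Lecerf, Matera and Solern\'o \cite{BGHLMS} reached this exponent for degeneracy loci, and hence for real root finding by polar varieties. We show that solutions can be approximated with exponent one.

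\subsection{Contributions}

Call a zero $z$ of $F=(F_1\klk F_n)$ \emph{$b$-regular}, with respect to an inequation $H\ne0$, if
\[
\|z\|\le 2^b\qquad\text{and}\qquad |H(z)\det DF(z)|\ge 2^{-b}.
\]
By Cramer's rule this means, up to a polynomial change of $b$, that $\|z\|$, $|H(z)|^{-1}$ and $\|DF(z)^{-1}\|$ are at most $2^b$. Our main algorithm (Theorem~\ref{t:main}) finds all $b$-regular zeros with
\begin{equation}\label{eq:bound}
L\cdot\delta\cdot(nd\tau b)^{O(1)}
\end{equation}
bit operations. The randomness lies in the algorithm only. Nothing is assumed about the other solutions or about the intermediate varieties. Under the randomized Strong Exponential Time Hypothesis the exponent of $\delta$ is optimal, even for deciding whether such a zero exists.

Bounds of the form \eqref{eq:bound}, each with the degree $\delta$ attached to the problem, follow for four further tasks.
\begin{itemize}
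\item Given \emph{any} system $F_1\klk F_s$, compute a finite set to which every zero of norm at most $2^b$ is joined by a path along which $\|F\|<2^{-b}$ (Theorem~\ref{t:any}). No condition number enters.
\item Find the well-conditioned points of the zero-dimensional degeneracy locus of \cite{BGHLMS} (Theorem~\ref{t:deg}).
\item Find a point in each connected component of a smooth compact real complete intersection. Here $b$ depends on the real points only (Theorem~\ref{t:real}).
\item Compute exactly all nonsingular rational solutions of bit size at most $b$, and in particular preimages under birational maps (Corollary~\ref{c:rat}).
\end{itemize}

To our knowledge, no bound linear in $\delta$ was available for these tasks. The recent version \cite{GHMPPP} of the Kronecker algorithm is quadratic in $\delta$, and the dense solver of \cite{HL} is essentially quadratic in $d^n$. These algorithms produce a geometric resolution, from which approximations are extracted at a further cost \cite{CHMP,MS}. Homotopy methods can find all zeros of random systems in average time linear in the B\'ezout number \cite{BP}; for sparse systems see \cite{Mal}. The grid method for real zeros \cite{CKMW} depends on a power of the condition number rather than on its logarithm. The closest numerical procedure is regeneration \cite{HSW}. It follows $O(d\delta)$ paths per equation, but comes with no bound on the cost of a path.

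We do not compute geometric resolutions, whose bit size is typically at least quadratic in the number of solutions. Moreover, some systems have solutions which require an exponential value of $b$, and for these \eqref{eq:bound} gives no improvement. We have not optimized the polynomial factor, which is large.

As in \cite{GLS,HSW}, we pass from one equation to the next along a curve. Instead of parameterizing the curve or following paths on it, we cover its well-conditioned part by discs. Two facts make this possible: the number of discs is linear in the degree, and a random hyperplane meets the connected piece of this part which contains a given point. Our covers are of Whitney type, like the doubling coverings of Friedland and Yomdin \cite{FY}. The averaging argument behind the second fact comes from value distribution theory; compare Alexander \cite{Al} and Molzon, Shiffman and Sibony \cite{MSS}. Section~\ref{s:geo} proves both facts, Section~\ref{s:ex} gives examples, Section~\ref{s:alg} develops the algorithms and Section~\ref{s:app} contains the applications.

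\subsection{Notions and notations}

We write $\|\cdot\|$ for the maximum norm, $\e_i$ for the $i$-th unit vector, $\D(v,r)$ for an open disc of $\C$ and $\G$ for the ring of Gaussian integers. The symbol $\poly(\cdot)$ denotes a quantity bounded by a universal polynomial in its arguments. We omit the arguments when they are the parameters of the statement being proved. Size parameters such as $d,\tau,b$ are integers, taken to be at least $2$.

The degree of a locally closed subset of $\C^n$ is the sum of the degrees of the irreducible components of its closure. We use the B\'ezout inequality $\deg(V\cap W)\le\deg V\cdot\deg W$ for closed sets \cite{He}. For polynomials $F_1\klk F_j,H$ let
\[
V(F_1\klk F_j;H):=\{F_1=\cdots=F_j=0,\ H\ne0,\ \rk D(F_1\klk F_j)=j\}.
\]
The degree of this set is \emph{lower semicontinuous} in the coefficients. Indeed, it counts the intersection points with a generic affine space of dimension $j$, and these points are transversal and persist under small perturbations. The \emph{system degree} of $(F_1\klk F_n;H)$ is
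\[
\delta:=\max\big(\{1\}\cup\{\deg V(F_1\klk F_j;H)\mid 1\le j<n\}\big).
\]

\section{Lifting curves}\label{s:geo}

Let $S=(S_1\klk S_n)$ and $H$ be complex polynomials of degree at most $d$, and fix an index $i$. Put $t:=S_i$, $J:=\det DS$, $g:=HJ$ and
\[
C:=\{x\in\C^n\mid S_j(x)=0\text{ for }j\ne i,\ g(x)\ne0\}.
\]
We call $C$ a \emph{lifting curve}. It is smooth, possibly empty, and $t:C\to\C$ is locally biholomorphic with fibers of at most $d^n$ points.

\subsection{The ramification of a lifting curve}

Let $X\supseteq C$ be the normalization of the projective closure of $C$. It is a finite union of compact Riemann surfaces, on each of which $t$ is nonconstant and meromorphic. For $p\in X$, let $e_p$ be the ramification index of $t$, and let $\mu_p\ge0$ be the largest pole order of a coordinate. Then $\sum_p\mu_p=\deg C$. Hence a polynomial of degree $k$ has at most $k\deg C$ isolated zeros on $X$, counted with multiplicities.

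The discriminant of a plane projection of $C$ has in general degree quadratic in $\deg C$. The true ramification is much smaller, as the classical Bezoutian shows.

\begin{lemma}\label{l:ram}
We have $\sum_{t(p)\ne\infty}(e_p-1)\le 3nd\deg C$.
\end{lemma}
\begin{proof}
Write $S(x)-S(x')=B(x,x')(x-x')$, where $B$ is a matrix of polynomials of degree less than $d$. Then $B(x,x)=DS(x)$. Choose a local parameter $v$ at $p$ with $t=t(p)+v^{e_p}$. The function
\[
\Theta(v,v'):=(vv')^{nd\mu_p}\det B(x(v),x(v'))
\]
is holomorphic near the origin. Let $\zeta\ne1$ be an $e_p$-th root of unity. For small $v\ne0$, the points $x(v)$ and $x(\zeta v)$ of $C$ are distinct and have the same image under $S$, so $\Theta(v,\zeta v)=0$. Thus $\Theta$ is divisible by the product of the $e_p-1$ forms $v'-\zeta v$. Setting $v'=v$ gives
\[
e_p-1\le 2nd\mu_p+\operatorname{ord}_pJ.
\]
Now sum over $p$ and use that $J$ has at most $nd\deg C$ zeros.
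\end{proof}

\subsection{Counting discs}

Fix $R\ge1$ and $0<\eta\le1$, and let $A:=2^{34}$. For $c=1,2,3$ put
\[
\Omega_c:=\{x\in C\mid \|x\|\le cR,\ |g(x)|\ge\eta/c\}.
\]
For $p\in C$ with $\|p\|<AR$, let $\gamma_p$ be the local inverse of $t$ at $p$. Let $\rho(p)$ be the largest radius such that $\gamma_p$ extends to a holomorphic map
\[
\D(t(p),\rho(p))\longrightarrow\{x\in C\mid \|x\|<AR\}.
\]
Uniqueness of analytic continuation gives
\begin{equation}\label{eq:lip}
\tfrac12\rho(p)\le\rho(\gamma_p(v))\le\tfrac32\rho(p)\qquad\text{if }|v-t(p)|\le\tfrac12\rho(p).
\end{equation}

\begin{proposition}\label{p:count}
For $h>0$ and $\kappa\ge1$, there are at most $8nd(4\kappa+1)^2\deg C$ points $q\in\Omega_3$ with $t(q)\in h\G$ and $\rho(q)<\kappa h$.
\end{proposition}
\begin{proof}
Remove the components of $X$ on which some coordinate is identically $\pm4R$; they do not meet $\Omega_3$. Let $P\subset X$ consist of the points at infinity, the zeros of $g$, and the points where some coordinate equals $\pm4R$. This set contains all ramification points of $t$ and has at most $(1+(n+1)d+2n)\deg C$ elements. By Lemma~\ref{l:ram},
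\begin{equation}\label{eq:P}
\sum_{p\in P,\ t(p)\ne\infty}e_p\le 8nd\deg C.
\end{equation}

Let $q$ be as in the statement, let $v:=t(q)$, and let $Y\subset X$ be the connected component of $t^{-1}(\D(v,2\kappa h))$ containing $q$. We claim that $Y$ meets $P$. Otherwise $t$ maps $Y$ biholomorphically onto the disc, and each function $(x_j+4R)/(8R)$ is holomorphic on $Y$, omits $0$ and $1$, and has modulus less than $1$ at $q$. Schottky's theorem, in the form of \cite{Ah}, states that a holomorphic function $f$ on the unit disc omitting $0$ and $1$ satisfies
\[
\log|f(w)|\le\frac{1+|w|}{1-|w|}\,\big(7+\log^+|f(0)|\big).
\]
Thus $\|x\|\le(8e^{21}+4)R<AR$ on the part of $Y$ above $\D(v,\kappa h)$. This contradicts $\rho(q)<\kappa h$.

Since $Y$ is connected and noncompact, its Euler characteristic is at most $1$. By the Riemann--Hurwitz formula, the degree of $t$ on $Y$ is therefore at most
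\[
1+\sum_{p\in Y}(e_p-1)\le\sum_{p\in Y\cap P}e_p.
\]
So the number of points $q$ above $v$ is at most the sum of the $e_p$ over all $p\in P$ with $|t(p)-v|<2\kappa h$. Each $p$ is counted for at most $(4\kappa+1)^2$ values $v\in h\G$, and we conclude by \eqref{eq:P}.
\end{proof}

\subsection{Random hyperplanes}

A \emph{random coefficient} is a complex number uniformly distributed in $[-\frac12,\frac12]^2$. A \emph{random form of scale $R>0$} on $\C^k$ is
\[
\ell(y)=R\lambda_0+\lambda_1y_1+\cdots+\lambda_ky_k,
\]
with independent random coefficients $\lambda_j$. Fix $0<\eps<1$.

\begin{lemma}\label{l:pot}
Let $\omega\ge3(k+1)/\sqrt\eps$, let $Y$ be a Riemann surface and let $\varphi:Y\to\C^k$ be holomorphic. Suppose that, with probability at least $\eps$, the function $\ell\circ\varphi$ has no zero. Then there is a harmonic function $u$ on $Y$ with
\[
0\le\log\max\{R,\|\varphi\|\}-u\le\log\omega .
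\]
\end{lemma}
\begin{proof}
Let $E$ be the event in question and put
\[
u(x):=\mathbb E\big[\log|\ell(\varphi(x))|\ \big|\ E\big]-\log(k+1).
\]
Fix $x$ and let $a:=\max\{R,\|\varphi(x)\|\}$. Since $|\ell(\varphi(x))|\le(k+1)a$, we have $u(x)\le\log a$. One of the $\lambda_j$ is multiplied by a number of modulus $a$, so $|\ell(\varphi(x))|\le ae^{-w}$ has probability at most $\pi e^{-2w}$. Hence
\[
\log a-u(x)-\log(k+1)\le\int_0^\infty\min\{1,\pi e^{-2w}/\eps\}\,dw=\log\sqrt{\pi e/\eps}.
\]
This gives the other bound, since $\pi e<9$. In particular $u$ is locally bounded. For $\ell\in E$ the function $\log|\ell\circ\varphi|$ is harmonic. By Fubini's theorem $u$ has the mean value property, and is therefore harmonic.
\end{proof}

\begin{proposition}\label{p:slice}
Let $R,k\ge1$, $\omega\ge3(n+1)/\sqrt\eps$ and $R':=\omega^{2k+4}R$. Let $M\ge\sqrt{\pi d^n/\eps}$ bound $|g|$ and $|t|$ on $\{\|x\|\le R'\}$. Let $z\in C$ satisfy $\|z\|\le R$ and $|g(z)|\ge M^{-k}$, and let $Y$ be the connected component of $z$ in
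\[
\{x\in C\mid \|x\|<R',\ |g(x)|>|g(z)|/M\}.
\]
With probability at least $1-2\eps$, a random form $\ell$ of scale $R$ has a zero in $Y$ at which $|d\ell/dt|\ge M^{-2}$.
\end{proposition}
\begin{proof}
Suppose that $\ell$ has no zero in $Y$ with probability at least $\eps$. Take $u$ from Lemma~\ref{l:pot} and consider the harmonic function
\[
\psi:=\frac{2\log\omega}{\log M}\,\log\Big|\frac{g}{g(z)}\Big|-u+\log R .
\]
We have $\psi(z)\ge0$. The domain $Y$ is relatively compact in $C$, and its boundary is nonempty because $C$ has no compact component. At a boundary point with $|g|=|g(z)|/M$, the upper limit of $\psi$ is at most $(-2+1)\log\omega$. At a boundary point with $\|x\|=R'$, it is at most $\big((2k+2)-(2k+4)+1\big)\log\omega$. Both numbers are negative, which contradicts the maximum principle.

Now fix the linear part $\ell'$ of $\ell$. The map $t$ sends $Y$ to a disc of radius $M$ with fibers of at most $d^n$ points. So the image under $\ell'$ of $\{x\in Y\mid |d\ell'/dt|<M^{-2}\}$ has area at most $M^{-4}d^n\pi M^2\le\eps$. It contains $-R\lambda_0$ with probability at most $\eps$.
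\end{proof}

The next statement replaces Proposition~\ref{p:slice} when there is no lower bound on the Jacobian.

\begin{proposition}\label{p:dich}
Let $F:\C^n\to\C^s$ be polynomial, $R,\theta>0$ and $\omega\ge3(n+s)/\sqrt\eps$. Let $z$ be a point of a closed irreducible curve $Z\subseteq\C^n$, with $\|z\|\le R$ and $\|F(z)\|\le\theta$. Let $\ell$ and $h$ be random forms of scale $R$ on $\C^n$ and of scale $\theta$ on $\C^s$. With probability at least $1-\eps$, one of $\ell$ and $h\circ F$ has a zero on the connected component of $z$ in
\[
\{x\in Z\mid\|x\|<\omega^3R,\ \|F(x)\|<\omega^3\theta\}.
\]
\end{proposition}
\begin{proof}
Pull this set back to the normalization of $Z$ and take a component $Y$ containing a point above $z$. It is relatively compact with nonempty boundary. If the statement fails, Lemma~\ref{l:pot} applies to both $x$ and $F(x)$ on $Y$. The sum of the two harmonic functions is at most $\log(R\theta)$ above $z$. Its lower limit at every boundary point is at least $\log(R\theta)+\log\omega$. This contradicts the minimum principle.
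\end{proof}

\section{Examples}\label{s:ex}

\subsection{Boolean systems}
Let $F_j:=X_j^2-X_j$. For $H=1$ we have $\delta=2^{n-1}$ and there are $2\delta$ zeros, so listing them takes time at least linear in $\delta$. Given a formula in conjunctive normal form, let $H$ be the product, over the clauses, of the sums of their literals $X_j$ or $1-X_j$. Then $\delta\le2^{n-1}$, and for every $b$ the $b$-regular zeros are the satisfying assignments. A decision procedure with $\delta^{1-c}$ in place of $\delta$ in \eqref{eq:bound}, for some $c>0$, would thus refute the randomized Strong Exponential Time Hypothesis.

\subsection{Repeated squaring}
The system $X_1-2,\ X_2-X_1^2\klk X_n-X_{n-1}^2$ has $\delta\le2^{n-1}$ in any order of the equations, and $\delta=1$ in the order given. Its solution has norm $2^{2^{n-1}}$. Hence a parameter such as $b$ cannot be avoided in a bit complexity bound.

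\subsection{Ill-conditioned intermediate points}
Consider the equations $X_{j+1}-X_j^2$ for $1\le j<k$, followed by $Y(Y-X_k)$ and $X_k-1$. All $2^k$ solutions are $b$-regular for every $b$. The first $k$ equations define a curve with two components. Take a hyperplane $\lambda_0+\sum\lambda_jX_j+\lambda Y=0$ with $\lambda_1\ne0$, $|\lambda_j|\le|\lambda_1|$ and $|\lambda_0|\le|\lambda_1|/10$. By Rouch\'e's theorem it meets the component $Y=0$ at a point with $|x_1|<1/2$. The other component passes within $2^{-2^{k-1}}$ of this point.

So a random section of an intermediate variety may need exponentially many digits, although the solutions need few. Our algorithm abandons such points. Proposition~\ref{p:slice} will show that no $b$-regular solution is lost in this way.

\section{Algorithms}\label{s:alg}

\subsection{Notations}

We count bit operations on a random access machine. The input polynomials have degree at most $d$ and integer coefficients of modulus at most $2^\tau$. They are given by a division-free circuit of size $L$, integer constants being counted with their bit length.

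They can be evaluated exactly at a point $w/c$ of bit length $k$, where $w\in\G^n$ and $c\in\Z$, in time $L\poly(n,d,\tau,k)$. Indeed, $c^dF_j(w/c)$ is a Gaussian integer of polynomial length, so it suffices to run the circuit modulo a large enough integer prime to $c$. Derivatives, and compositions with univariate polynomial maps, are then obtained by interpolation. Our algorithms use the input only through evaluations. Hence they apply equally to polynomials with Gaussian rational coefficients, of polynomial length over a common denominator, which can be evaluated within this time.

We keep the notations of Section~\ref{s:geo}. Let $m$ bound $n$, $d$, $\log R$, $\log(1/\eta)$ and the logarithms of the moduli of the coefficients of $S$ and $H$. We need the inverse function theorem in the following form.

\begin{lemma}\label{l:newton}
There is a power of two $\sigma=2^{-\poly(m)}\le1/100$, depending only on $m$, with the following property. Let $\|y\|\le4R$ and $|g(y)|\ge\eta/6$. On the ball $\|x-y\|\le\sigma$, the map $S$ is injective, $\|DS\|\le1/\sigma$ and $|g/g(y)-1|\le1/100$. If $\|w-S(y)\|\le\sigma^2$, then
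\[
x\longmapsto x-DS(y)^{-1}(S(x)-w)
\]
is a contraction of ratio $1/2$ of this ball into itself. Its fixed point lies within $\|w-S(y)\|/\sigma$ of $y$.
\end{lemma}
\begin{proof}
On $\{\|x\|\le5R\}$, the polynomials $S_j,H,g$ and their first two derivatives are bounded by $2^{\poly(m)}$. Hence $|J(y)|\ge2^{-\poly(m)}$, and Cramer's rule gives $\|DS(y)^{-1}\|\le2^{\poly(m)}$. Choose $\sigma$ so small that $\|DS(y)^{-1}\|\le1/(2\sigma)$, and that the stated bounds and $\|I-DS(y)^{-1}DS(x)\|\le1/2$ hold on the ball. The contraction principle gives the rest.
\end{proof}

In particular $\rho(p)\ge\sigma^2$ for $p\in\Omega_3$. We say that a point $p\in\Omega_3$ is \emph{known} if $t(p)$ is a given Gaussian rational of polynomial length and we have an approximation of $p$ within $\sigma^3$. The contraction, carried out with rounding, then yields $k$ digits of $p$ in time polynomial in $k$.

\subsection{Exploring a lifting curve}

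In this subsection $S$ and $H$ have Gaussian rational coefficients, and $m$ also bounds their length. We first estimate $\rho(p)$ up to a polynomial factor. This radius may be exponentially larger than $\sigma$.

\begin{lemma}\label{l:chart}
There is a power of two $K=\poly(m)$ such that, for a known point $p\in\Omega_3$, one can compute in time $L\poly(m)$ a power of two $r$ with
\[
\rho(p)/K\le r\le\rho(p)/2
\]
and such that, for $|v-t(p)|\le r$,
\begin{equation}\label{eq:osc}
\|\gamma_p(v)-p\|\le R/2,\qquad |g(\gamma_p(v))/g(p)-1|\le1/3.
\end{equation}
For such $v$ of polynomial length, $\poly(m)$ digits of $\gamma_p(v)$ can be computed within the same time bound.
\end{lemma}
\begin{proof}
Write $\gamma(v):=\gamma_p(t(p)+v)$ and
\[
\Big(\frac{\gamma(v)-p}{R},\ \frac{g(\gamma(v))}{g(p)}-1\Big)=\sum_{k\ge1}c_kv^k,
\qquad \beta:=\max_{1\le k\le N}\|c_k\|^{1/k},
\]
where $N=\poly(m)$ is chosen below. Since $(t\circ\gamma)'=1$, we have $\beta\ge\sigma/R$. We compare $\rho:=\rho(p)$ with $1/\beta$.

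\emph{Upper bound.} On $\D(0,\rho)$, the function $f:=\log(g\circ\gamma/g(p))$ is holomorphic, vanishes at $0$, and satisfies $\operatorname{Re}f\le\Lambda$ for some $\Lambda=\poly(m)$. The Borel--Carath\'eodory inequality gives $|f(v)|\le2\Lambda|v|/(\rho-|v|)$. Thus $|e^f-1|<1$ for $|v|\le\rho/(4\Lambda+1)$. Also $\|\gamma-p\|\le2AR$ on $\D(0,\rho)$. Cauchy's estimates yield $\beta\le K_0/\rho$, with $K_0:=\max\{2A,4\Lambda+1\}$.

\emph{Lower bound.} Let $\pi$ and $\pi_g$ be the Taylor polynomials of degree $N$ of $\gamma$ and $g\circ\gamma/g(p)$. For $|v|\le1/(8\beta)$ we have $\|\pi-p\|\le R/7$ and $|\pi_g-1|\le1/7$. The polynomial maps
\[
S(\pi(v))-(t(p)+v)\e_i\qquad\text{and}\qquad g(\pi(v))/g(p)-\pi_g(v)
\]
vanish to order $N+1$ at $0$. On this disc they are bounded by a quantity $2^{\poly(m)}$ \emph{independent of $N$}. By the Schwarz lemma we may choose $N=\poly(m)$ such that both are at most $\sigma^5$ for $|v|\le1/(16\beta)$.

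For these $v$, Lemma~\ref{l:newton} applies at $y=\pi(v)$ and gives a point of $C$ above $t(p)+v$, within $\sigma^4$ of $\pi(v)$. This point is a uniform limit of holomorphic functions of $v$, and it equals $p$ at $v=0$. So it continues $\gamma$, and it satisfies \eqref{eq:osc}. In particular $\rho\ge1/(16\beta)$. Any $r$ between $1/(128\beta)$ and $1/(32\beta)$ now meets the requirements, with $K\ge128K_0$.

\emph{Computation.} To find $r$ and to approximate $\pi$, it suffices to know $c_1\klk c_N$ with error $2^{-\poly(m)}$. Let $\Psi$ be the local inverse of $S$ at $p$. It is holomorphic on $\|w-S(p)\|<\sigma^2$, and $\gamma(v)=\Psi(S(p)+v\e_i)$. Replace $p$ by a close Gaussian rational point $y$. By Cauchy's estimates, the $k$-th coefficient changes by at most $2^{k\poly(m)}\|y-p\|$.

The series $\Psi(S(y)+v\e_i)$ is computed exactly by solving one linear system with matrix $DS(y)$ for each order. After clearing the denominators of $S(y+\cdot)$, its $k$-th coefficient has a denominator dividing the $(2k-1)$-th power of the Jacobian determinant. With Cauchy's estimates, this shows that all numbers have polynomial length. Finally, $\gamma(v)$ is obtained from $\pi(v)$ by Lemma~\ref{l:newton}.
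\end{proof}

\begin{proposition}\label{p:explore}
Let $Z$ be a finite set of points of norm at most $2^m$ satisfying $S_j=0$ for $j\ne i$, each computable to $k$ digits in time $L\poly(m,k)$. There is a deterministic algorithm which computes, in time $L(1+\#Z+\deg C)\poly(m)$, a set $Z'$ of distinct known zeros of $t$ in $\Omega_3$. The set $Z'$ contains every zero of $t$ in every connected component of $\Omega_1$ that meets $Z$.
\end{proposition}
\begin{proof}
We maintain a dictionary of known points. To \emph{expand} a known point $p$, compute $r=r(p)$ by Lemma~\ref{l:chart} and put $h:=r/(4K)$. For each of the $O(K^2)$ values $v\in h\G$ with $|v-t(p)|\le r$, compute $q:=\gamma_p(v)$. Apply an approximate test which accepts all points of $\Omega_2$ and only points of $\Omega_3$. If $q$ is accepted and is not in the dictionary, insert it.

To start, apply to $Z$ a test which accepts all points of $\Omega_1$ and only points of $\Omega_2$. For each accepted $z$, choose a dyadic $v$ with $|v-t(z)|<\sigma^2/(4K)$ and expand $\gamma_z(v)\in\Omega_3$. Then expand each point of the dictionary once, until none is left. Return the stored points with $t=0$.

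\emph{The dictionary.} Two distinct points of $\Omega_3$ with the same value of $t$ are more than $\sigma$ apart. Following the shifting method of \cite{Ch}, use the $2n+1$ cubical grids of $\R^{2n}$ of mesh $\sigma/4$, shifted in all coordinates by the multiples of $\sigma/(8n+4)$. Each real coordinate of a point is closer than $\sigma/(16n+8)$ to a wall in at most one grid. So in some grid all sufficiently accurate approximations of the point lie in the same cell. We store a point under $2n+1$ keys, each consisting of its exact $t$-value, a grid and a cell. Two points are equal exactly when they share a key. Balanced search trees therefore suffice.

\emph{Cost.} A point $q$ inserted while expanding $p$ satisfies $t(q)\in h\G$ and, by \eqref{eq:lip}, $\rho(q)\le\frac32Kr=6K^2h$. The number $h$ is a power of two between $\sigma^2/(4K^2)$ and $2^{\poly(m)}$, so it takes $\poly(m)$ values. By Proposition~\ref{p:count}, at most $\poly(m)\deg C$ points are inserted. Each expansion costs $L\poly(m)$.

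\emph{Correctness.} Let $\mathcal W$ be the union of the open sets $\gamma_p(\D(t(p),r(p)/2))$ over all expansions. It contains $Z\cap\Omega_1$, because $r\ge\sigma^2/K$. We show that $\mathcal W\cap\Omega_1$ is closed in $\Omega_1$.

Let $x\in\Omega_1$ lie in its closure. There are finitely many expansions, so $x=\gamma_p(t(x))$ with $|t(x)-t(p)|\le r(p)/2$ for some expanded $p$. Choose $v\in h\G$ with $|v-t(x)|\le h$. By \eqref{eq:osc}, the point $q:=\gamma_p(v)$ lies in $\Omega_2$, so it is stored and expanded. By \eqref{eq:lip},
\[
r(q)\ge\rho(p)/(2K)\ge r(p)/K=4h.
\]
Hence $x=\gamma_q(t(x))\in\mathcal W$.

Thus $\mathcal W$ contains every component of $\Omega_1$ that meets $Z$. Since $0$ belongs to all the lattices $h\G$, every zero of $t$ in $\mathcal W\cap\Omega_1$ is stored.
\end{proof}

\subsection{The main algorithm}

Let $F_1\klk F_n,H$ and $b$ be given. Put $\eps:=2^{-b}/(2nd^n)$, let $\omega$ be the least power of two with $\omega\ge3(n+1)/\sqrt\eps$, and let
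\[
R_i:=2^b\,\omega^{(8n+7)(n-i)}\qquad(0\le i\le n).
\]
Let $\ell_1^*\klk\ell_n^*$ be independent random forms of scales $R_1\klk R_n$. Let $\ell_i$ be obtained from $\ell_i^*$ by truncating the random coefficients to $\nu$ binary digits, where $\nu$ is fixed in Lemma~\ref{l:step}. Only these digits are drawn. For $0\le i\le n$ put
\[
S^{(i)}:=(F_1\klk F_i,\ell_{i+1}\klk\ell_n),\qquad g_i:=H\det DS^{(i)}.
\]
Choose a power of two $M=2^{\poly(n,d,\tau,b)}$ which is at least $2^b$ and $\sqrt{\pi d^n/\eps}$, and which bounds all $|F_j|$ and $|g_i|$ on $\{\|x\|\le R_0\}$ for every choice of the coefficients. Let $\eta_i:=M^{-1-4(n-i)}$. None of these numbers depends on $\nu$.

Call a zero $z$ of $S^{(i)}$ \emph{good} if $\|z\|\le R_i$ and $|g_i(z)|\ge\eta_i$. For $i\ge1$, let $C_i$ be the lifting curve of $S^{(i)}$ and $H$ with $t=F_i$. Let $\Omega^{(i)}$ be its subset $\Omega_1$ for $R=R_{i-1}$ and $\eta=\eta_{i-1}$. Observe that $C_i$ does not depend on $\ell_i$.

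\begin{lemma}\label{l:step}
There is $\nu=\poly(n,d,\tau,b)$ with the following property. Fix $i\ge1$, the forms $\ell_{i+1}\klk\ell_n$ and a good zero $z$ of $S^{(i)}$. With probability at least $1-2\eps$ over $\ell_i$, the connected component of $z$ in $\Omega^{(i)}$ contains a good zero of $S^{(i-1)}$.
\end{lemma}
\begin{proof}
Apply Proposition~\ref{p:slice} with $R=R_i$ and $k=4n+1$, so that $R'\le R_{i-1}/2$. With probability at least $1-2\eps$, the component of $z$ contains a point $z^*$ with
\[
\|z^*\|\le R_{i-1}/2,\quad |g_i(z^*)|\ge\eta_i/M,\quad \ell_i^*(z^*)=0,\quad |(d\ell_i^*/dt)(z^*)|\ge M^{-2}.
\]
By Lemma~\ref{l:newton}, the branch $\gamma$ of $C_i$ at $z^*$ satisfies $\|\gamma\|\le R_{i-1}$ and $|g_i\circ\gamma|\ge\eta_i/(2M)$ on a disc of radius $\sigma^2$. In particular it stays in $\Omega^{(i)}$. By Cauchy's estimates, $(\ell_i^*\circ\gamma)'$ differs from its central value by at most $M^{-2}/4$ on a smaller disc of radius $2^{-\poly}$. These radii do not depend on $\nu$.

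For a suitable $\nu=\poly$, Rouch\'e's theorem and Cauchy's estimates now give a zero $z'$ of $\ell_i$ on this branch with $|d\ell_i/dt|\ge M^{-2}/2$. The systems $S^{(i-1)}$ and $S^{(i)}$ differ only in their $i$-th entry, so Cramer's rule gives $g_{i-1}=g_i\cdot d\ell_i/dt$ on $C_i$. Therefore $|g_{i-1}(z')|\ge\eta_i/(4M^3)\ge\eta_{i-1}$.
\end{proof}

\begin{theorem}\label{t:main}
Let $F_1\klk F_n,H\in\Z[X_1\klk X_n]$ have degree at most $d$ and coefficients of modulus at most $2^\tau$. Suppose that they are given by a circuit of size $L$, and let $\delta$ be their system degree. There is a probabilistic algorithm which, given the circuit and $d,\tau,b$, computes with
\[
L\,\delta\,(nd\tau b)^{O(1)}
\]
bit operations a list of distinct nonsingular zeros of $F$ outside $\{H=0\}$. With probability at least $1-2^{-b}$, the list contains all $b$-regular zeros.

Each zero is represented by an approximation from which $k$ digits can be computed in time $L(nd\tau bk)^{O(1)}$. The real zeros of the list are identified. The time bound holds for all random choices, and $\delta$ need not be known.
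\end{theorem}
\begin{proof}
Let $Z_0$ consist of the zero of the linear system $S^{(0)}$ if this system is nonsingular, and let it be empty otherwise. For $i=1\klk n$, apply Proposition~\ref{p:explore} to $C_i$, $R_{i-1}$, $\eta_{i-1}$ and $Z_{i-1}$, and call the result $Z_i$. Return $Z_n$.

The components of the closure of $C_i$ are components of a linear section of the closure of $V(F_1\klk F_{i-1};H)$. By the B\'ezout inequality, $\deg C_i\le\delta$ and $\#Z_i\le d\delta$. Since we may take $m=\poly(n,d,\tau,b)$, the time bound follows.

A $b$-regular zero $z_n$ is a good zero of $S^{(n)}=F$. Reveal the forms in the order $\ell_n\klk\ell_1$ and apply Lemma~\ref{l:step} at each step. With probability at least $1-2n\eps$ we obtain good zeros $z_i$ of $S^{(i)}$ such that $z_{i-1}$ and $z_i$ lie in the same component of $\Omega^{(i)}$. Then $z_0\in Z_0$, and Proposition~\ref{p:explore} gives $z_i\in Z_i$ by induction. There are at most $d^n$ points $z_n$, so the probability of missing one is at most $2n\eps d^n=2^{-b}$.

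Finally, the conjugate of $z\in Z_n$ is also a zero of $F$. By Lemma~\ref{l:newton}, either $z=\bar z$ or $\|z-\bar z\|>\sigma$. Polynomially many digits decide which case holds.
\end{proof}

\subsection{Arbitrary systems}

Now let $F=(F_1\klk F_s)$ be any system. Let $\delta_F$ be the maximum of $1$ and the degrees of the sets
\[
\{f_1=\cdots=f_j=0\}\setminus\{F=0\}\qquad(1\le j<n),
\]
where the $f_j$ are generic linear combinations of $F_1\klk F_s$.

\begin{theorem}\label{t:any}
There are an integer $B=b+O(n^2\log(nds))$ and a probabilistic algorithm which computes, with $L\,\delta_F\,(snd\tau b)^{O(1)}$ bit operations, a finite set of Gaussian rational points of
\[
\mathcal P:=\{x\in\C^n\mid \|x\|<2^B,\ \|F(x)\|<2^{-b}\}.
\]
With probability at least $3/4$, this set meets every connected component of $\mathcal P$ which contains a zero of $F$ of norm at most $2^b$. In particular, the algorithm finds a point of residual less than $2^{-b}$ whenever such a zero exists, with this probability.
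\end{theorem}
\begin{proof}
By \cite[Theorem~3]{Mi}, a subset of $\R^k$ defined by weak polynomial inequalities whose degrees sum to $a$ has at most $(a+2)^k$ connected components. Apply this to $\sum|F_l|^2\le0$ and $|x_j|^2\le4^b$. It follows that at most $\chi:=(2d+2n+2)^{2n}$ components of $\mathcal P$ have to be met.

Put $\eps:=1/(8n\chi)$, let $\omega$ be the least power of two with $\omega\ge3(n+s)/\sqrt\eps$, and set
\[
R_i:=2^b\omega^{3(n-i)},\qquad\theta_i:=2^{-b-1}\omega^{-3i},\qquad 2^B:=2R_0.
\]
For $1\le i\le n$ choose independently a combination $f_i$ of the $F_l$ with random coefficients, a random form $\ell_i$ of scale $R_i$ on $\C^n$, and a random form $h_i$ of scale $\theta_i$ on $\C^s$. Let $T_0:=(\ell_1\klk\ell_n)$, $H_0:=1$ and
\[
T_i:=(f_1\klk f_{i-1},\,h_i\circ F,\,\ell_{i+1}\klk\ell_n),\qquad H_i:=h_i\circ F-h_i(0).
\]

\emph{Existence of zeros.} Fix a component $\mathcal C$ that has to be met. Let $E_i$ be the event that $\mathcal C$ contains a common zero $z$ of $f_1\klk f_i,\ell_{i+1}\klk\ell_n$ with $\|z\|\le R_i$ and $\|F(z)\|\le\theta_i$. The event $E_n$ is certain.

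Let $i\ge1$. Fix all the $f_j$ and $\ell_{i+1}\klk\ell_n$, and suppose that $E_i$ holds. The $n-1$ polynomials $f_1\klk f_{i-1},\ell_{i+1}\klk\ell_n$ vanish on some irreducible curve through $z$. By Proposition~\ref{p:dich}, except with probability $\eps$, either $E_{i-1}$ holds or $T_i$ has a zero $x$ with
\begin{equation}\label{eq:hit}
x\in\mathcal C,\qquad\|x\|\le R_0,\qquad\|F(x)\|\le2^{-b-1}.
\end{equation}
The event $E_0$ gives such a zero of $T_0$. Hence, except with probability $n\chi\eps=1/8$, every component $\mathcal C$ that has to be met contains a zero of some $T_i$ satisfying \eqref{eq:hit}.

\emph{Regularity.} Fix $i\ge1$ and an index $l$. Let $\xi\in\C^n$ consist of the coefficients of $F_l$ in the first $i$ entries of $T_i$, and of the coefficients $\lambda_0$ of the remaining entries. Fix all other random coefficients. Where $F_l\ne0$, the system $T_i=0$ reads $\xi=\Phi(x)$ for a holomorphic map $\Phi$. At its zeros, $|\det DT_i|\ge|F_l|^i\,|\det D\Phi|$.

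The image under $\Phi$ of $\{\|x\|\le R_0,\ |\det D\Phi|\le\varsigma\}$ has volume at most $\varsigma^2(\pi R_0^2)^n$. Choose $\varsigma=2^{-\poly}$ such that this is at most $\eps/s$. Except with probability $\eps$, the vector $\xi$ avoids this image for every $l$.

Except with probability $\eps$, we also have $|h_i(0)|\ge\theta_i\sqrt{\eps/\pi}$. At a zero of $T_i$ we have $|H_i|=|h_i(0)|$, and $|F_l|\ge|h_i(0)|/s$ for some $l$. So all zeros of $T_i$ of norm at most $R_0$ are $b'$-regular with respect to $H_i$, for some $b'=\poly$. The volume argument alone gives the same conclusion for $T_0$.

\emph{The algorithm.} Truncate all random coefficients to polynomially many digits. By Lemma~\ref{l:newton}, each zero above moves to a $(b'+1)$-regular zero of the truncated system. With enough digits, the margins in \eqref{eq:hit} ensure that the new zero and its close approximations stay in $\mathcal C$. Solve the $n+1$ truncated systems by Theorem~\ref{t:main}, each with failure probability at most $\eps$. Return those approximations which lie in $\mathcal P$. The total failure probability is at most $1/8+(3n+2)\eps\le1/4$.

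It remains to bound the system degrees. For $i\ge1$, the condition $H_i\ne0$ excludes $\{F=0\}$. By semicontinuity, $\deg V(f_1\klk f_j;H_i)\le\delta_F$ for $j<i$. By the B\'ezout inequality, $(T_i;H_i)$ has system degree at most $d\delta_F$.
\end{proof}

\section{Applications}\label{s:app}

In Subsections~\ref{ss:deg} and~\ref{ss:polar} we adopt the notations of \cite{BGHLMS}. We also use Euclidean norms, which does not affect the form of the bounds.

\subsection{Degeneracy loci}\label{ss:deg}

The circuit now computes $G=(G_1\klk G_q)$, $H$ and the entries of a $(p\times s)$-matrix $F$, where $r:=n-q\ge1$ and $s\ge p+r$. Let $W:=V(G;H)\cap\{\rk F=p\}$. For an $((s-p)\times s)$-matrix $a$ of full rank, let $a_i$ consist of its first $s-p-i+1$ rows. The degeneracy loci are
\[
W(a_i):=\{x\in W\mid F(x)\text{ has rank less than }p\text{ on }\ker a_i\}\qquad(1\le i\le r).
\]
Let $\delta\ge1$ bound their degrees for generic $a$, as well as the degrees of the sets $V(G_1\klk G_j;H)\cap\{\rk F=p\}$ for $j\le q$. The system degree of \cite{BGHLMS} is such a bound. Their main algorithm computes $W(a_r)$ with $L(snd)^{O(1)}\delta^2$ arithmetic operations in $\Q$.

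Let $Q$ be an integer matrix, with entries of modulus at most $2^\tau$, whose $p+r-1$ columns form a basis of $\ker a_r$. For $z\in W(a_r)$ there is a unit row vector $\mu$ with $\mu F(z)Q=0$. Linearizing the equations for $(z,\mu)$ gives a map
\[
\mathcal L:\C^n\times\mu^\perp\to\C^q\times\C^{p+r-1},\qquad
(\xi,\dot\mu)\mapsto\big(DG(z)\xi,\ (\mu\,DF(z)[\xi]+\dot\mu F(z))Q\big),
\]
between spaces of equal dimension. We call $z$ a \emph{$b$-regular point} of $W(a_r)$ if $\|z\|$, $|H(z)|^{-1}$, $\|\mu F(z)\|^{-1}$ and $\|\mathcal L^{-1}\|$ are at most $2^b$.

\begin{theorem}\label{t:deg}
There is a probabilistic algorithm which computes, with $L\,\delta\,(snd\tau b)^{O(1)}$ bit operations, a list of points of $W(a_r)$. With probability at least $7/8$ it contains all $b$-regular points. The points are represented as in Theorem~\ref{t:main}, and the real ones are identified.
\end{theorem}
\begin{proof}
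Let $\kappa:=4(2p+r)$. Choose a square matrix $T$ of order $p+r-1$ and a vector $k_0\in\Z^s$, with independent entries uniform in $\{1\klk\kappa\}$. Abandon the trial if $\det T=0$. Let $k_1\klk k_{p+r-1}$ be the columns of $QT$ and put
\[
\Delta_0:=\det(Fk_1\klk Fk_{p-1},Fk_0),\qquad
\Delta_j:=\det(Fk_1\klk Fk_{p-1},Fk_{p-1+j})
\]
for $1\le j\le r$. We apply Theorem~\ref{t:main} to $(G,\Delta_1\klk\Delta_r;\,H\Delta_0)$.

Where $\Delta_0\ne0$, the matrix $F$ has rank $p$, and $\Delta_1=\cdots=\Delta_i=0$ means that it has rank less than $p$ on the span of $k_1\klk k_{p+i-1}$. So all computed points lie in $W(a_r)$. For generic vectors $k_j$, the set $V(G,\Delta_1\klk\Delta_i;H\Delta_0)$ is open in a generic $i$-th degeneracy locus. By semicontinuity, our system has system degree at most $\delta$ for every choice of the $k_j$.

Let $z$ be a $b$-regular point. For the analysis, multiply $F$ by a unitary matrix with last row $\mu$. Then
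\[
F(z)QT=\begin{bmatrix}N_1&N_2\\0&0\end{bmatrix},
\]
with $N_1$ square of order $p-1$. Let $(\alpha,\beta)$ be the corresponding splitting of the last row of $F(x)QT$. If $N_1$ is invertible, then at $z$
\[
d(\Delta_1\klk\Delta_r)=\det N_1\cdot(d\beta-d\alpha\,N_1^{-1}N_2).
\]
Eliminating $\dot\mu$ in $\mathcal L$ produces the same Schur complement. Therefore
\begin{align*}
|\det D(G,\Delta_1\klk\Delta_r)(z)|&=|\det N_1|^{r-1}\,|\det T|\,|\det\mathcal L|,\\
|\Delta_0(z)|&=|\det N_1|\,|\mu F(z)k_0|.
\end{align*}

The expressions $\det T$, $\det N_1$ and $\mu F(z)k_0$ are homogeneous in the random entries and affine in each of them. Each has a coefficient of modulus at least $2^{-\poly}$. For $\det N_1$ this follows from the Cauchy--Binet formula, because $\|\dot\mu F(z)Q\|\ge2^{-b}\|\dot\mu\|$ on $\mu^\perp$.

Such a polynomial of degree $k$, with a coefficient of modulus $c$, has modulus at least $2^{-k}c$ with probability at least $1-k/\kappa$. This follows by induction on $k$, since $|uy+v|<|u|/2$ holds for at most one integer $y$. So with probability at least $3/4$, the point $z$ is a $b'$-regular zero of our system, for some $b'=\poly$. It is thus found with probability at least $1/2$.

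The $b$-regular points are isolated points of the set defined by $G$ and the $p$-minors of $FQ$. There are at most $(pd)^n$ of them, and $O(n\log(pd))$ trials suffice.
\end{proof}

\subsection{Polar varieties}\label{ss:polar}

Let $q=p<n$, $s=n$, $H=1$ and $F=DG$. The generic degeneracy loci are then the generic polar varieties of the set where $G=0$ and $DG$ has rank $p$. Their use for real root finding is due to Bank, Giusti, Heintz and Mbakop \cite{BGHM}. Let $\delta$ be as in Subsection~\ref{ss:deg} and let $\Gamma:=\{G=0\}\cap\R^n$.

\begin{theorem}\label{t:real}
Suppose that every $x\in\Gamma$ has norm at most $2^b$ and that the least singular value of $DG(x)$ is at least $2^{-b}$. There is a probabilistic algorithm which computes, with $L\,\delta\,(nd\tau b)^{O(1)}$ bit operations, a finite subset of $\Gamma$, represented as in Theorem~\ref{t:main}. With probability at least $3/4$ it meets every connected component of $\Gamma$.
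\end{theorem}
\begin{proof}
Consider the polynomial map $\mathcal S(x,\lambda):=(G(x),\lambda F(x))$ of $\R^{n+p}$, and let $u^*$ be uniform in $[1,2]^n$. On each component of $\Gamma$, the maximum of $u^*\cdot x$ gives a real solution of $\mathcal S=(0,u^*)$. All real solutions lie in
\[
\mathcal N:=\Gamma\times\{\|\lambda\|\le2^{b+1}\sqrt n\}.
\]
Projecting onto the coordinate spaces of dimension $r$ and applying the B\'ezout inequality, we see that $\Gamma$ has volume at most $\binom nr d^p\,2^{(b+1)r}$. So $\mathcal N$ has $n$-dimensional volume $2^{\poly}$.

The Jacobian of the map $(x,\lambda)\mapsto\lambda F(x)$ on $\mathcal N$ has modulus
\[
|\det D\mathcal S|\big/\sqrt{\det(FF^T)}\le2^{bp}\,|\det D\mathcal S|.
\]
By the area formula, with probability at least $7/8$ all real solutions satisfy $|\det D\mathcal S|\ge2^{-\poly}$.

Let $u$ be $u^*$ truncated to $\nu=\poly$ digits. By Lemma~\ref{l:newton}, each of these solutions moves continuously, and stays real, when $u^*$ moves to $u$ along a segment. Hence each component of $\Gamma$ contains a point $z$ with $\lambda F(z)=u$ and $\|D\mathcal S(z,\lambda)^{-1}\|\le2^{\poly}$. Here $2^{-\poly}\le\|\lambda\|\le2^{\poly}$.

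Take $a_r:=u$, and let $Q$ have the columns $2^\nu(u_1\e_j-u_j\e_1)$ for $2\le j\le n$. Then $z\in W(a_r)$, with $\mu=\lambda/\|\lambda\|$ and $\|\mu F(z)\|\ge2^{-b}$. To bound $\mathcal L^{-1}$, write
\[
\mu\,DF(z)[\xi]+\dot\mu F(z)=c\,\mu F(z)+v,\qquad v_1=0.
\]
Then $\mathcal L(\xi,\dot\mu)=(DG(z)\xi,vQ)$ and $\|v\|\le\|vQ\|$. On the other hand, $D\mathcal S$ maps $(\xi,\|\lambda\|(\dot\mu-c\mu))$ to $(DG(z)\xi,\|\lambda\|v)$. Since $\|\dot\mu-c\mu\|\ge\|\dot\mu\|$, we get $\|\mathcal L^{-1}\|\le2^{\poly}$.

So $z$ is a $b'$-regular point for some $b'=\poly$. Apply Theorem~\ref{t:deg} and keep the real points.
\end{proof}

\subsection{Rational points and birational endomorphisms}

For rational solutions, regularity is automatic and the output is exact.

\begin{corollary}\label{c:rat}
Let notations be as in Theorem~\ref{t:main}. Consider the nonsingular zeros $w/c$ outside $\{H=0\}$ with $w\in\Z^n$, $c\in\Z$ and $\|w\|,|c|\le2^b$. They can be computed exactly with $L\,\delta\,(nd\tau b)^{O(1)}$ bit operations and failure probability at most $2^{-b}$.
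\end{corollary}
\begin{proof}
At such a zero, $c^{(n+1)d}H\det DF$ is a nonzero integer. So the zero is $((n+1)db)$-regular. Apply Theorem~\ref{t:main}, compute $2b+2$ digits after the binary point for each real zero, recover candidates by continued fractions and check them by exact evaluation.
\end{proof}

Suppose now that $F$ is a birational endomorphism of the affine space and that $\alpha\in\Q^n$ is generic, of bit length at most $\tau$. The fiber over $\alpha$ is a single nonsingular rational point. Let $b$ be its bit size and let $\delta$ be the system degree of $(F-\alpha;1)$. Applying Corollary~\ref{c:rat} with successively doubled size bounds, we compute $F^{-1}(\alpha)$ exactly in expected time $L\,\delta\,(nd\tau b)^{O(1)}$. Neither $b$ nor $\delta$ has to be known, and the answer is always correct.

\end{document}
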